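# Fixed subgroups of hyperbolized suspensions: a short proof of the Farrell–Lafont theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Farrell and Lafont constructed involutions of hyperbolic Poincaré duality groups whose fixed subgroups are not duality groups. Their proof uses the Zeeman spectral sequence and Smith theory. We replace both by excision. A positive-degree cohomology class of a suspension is supported at a suspension point, and a class supported at a point lifts to group ring coefficients. The argument works for any finite group, any nonempty fixed polyhedron and any coefficient ring.

## 1. Introduction

Let $R$ be a commutative ring. A group $\Lambda$ is a *duality group of dimension $d$ over $R$* if there is an $R\Lambda$-module $C$ with natural isomorphisms
$$H^k(\Lambda;A)\cong H_{d-k}(\Lambda;C\otimes_R A)$$
for all $k$ and all $R\Lambda$-modules $A$. The action on the tensor product is diagonal. It is a *Poincaré duality group* if $C\cong R$ as an $R$-module, and an *orientable* one if, in addition, $\Lambda$ acts trivially on $C$.

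The main theorem of Farrell and Lafont [FL, Theorem 2.2] is the following.

**Theorem 1.** *Let $\tau$ be a PL involution of $S^n$ whose fixed set is a closed manifold $N$ of dimension $m\ge2$ that is not an integral homology sphere. Let $X$ be the strict hyperbolization of the suspension $\Sigma S^n$, and let $\bar\sigma$ be the automorphism of $\Gamma=\pi_1(X)$ induced by $\tau$. Then $\Gamma$ is a hyperbolic, orientable Poincaré duality group over $\mathbb Z$, and $\bar\sigma$ is an involution whose fixed subgroup is not a duality group over $\mathbb Z$.*

We take the base point at a suspension point. Remark 4 explains why this loses nothing.

### Previous work

The proof in [FL] first identifies the fixed subgroup $\Lambda$ with the fundamental group of the fixed set. It then determines the local homology sheaves of the universal cover of that set, and uses the Zeeman spectral sequence to find a nonzero group $H^k(\Lambda;\mathbb Z\Lambda)$ with $k\le m$. Finally, it uses the fact from Smith theory that $N$ is a mod 2 homology sphere to show that $\operatorname{cd}\Lambda=m+1$.

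I know of no other proof of Theorem 1. Davis and Leary [DL] used reflection groups to construct different examples, acting on CAT(0) manifolds, in which centralizers of finite subgroups are not virtual Poincaré duality groups. Lafont and Ruffoni [LR] showed that the groups in Theorem 1 can be chosen virtually special, and they refer to [FL] for the failure of duality.

### What is new

We prove the following more general statement, from which Theorem 1 follows using only the definition of a duality group.

**Theorem 2.** *Let a finite group $G$ act simplicially on a finite complex $S$, with fixed set a nonempty subcomplex $N$. Let $X$ be the strict hyperbolization of $\Sigma S$, let $v$ be a suspension point, and let $\Lambda=\pi_1(X,v)^G$. For every commutative ring $R$ and every $i\ge0$ there is an injection*
$$\widetilde H^{i}(N;R)\hookrightarrow H^{i+1}(\Lambda;R\Lambda).$$

The resulting proof of Theorem 1 needs no local homology sheaves, spectral sequence, Smith theory or computation of cohomological dimension. It applies no duality theorem to the fixed set in $X$ and never examines its singularities.

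The other result announced in the abstract of [FL] is a positive result for $p$-groups. For completeness, the appendix gives a direct proof of it. The main argument does not depend on the appendix.

## 2. Strict hyperbolization

We recall the standard properties of the construction named in Theorem 1. See Charney and Davis [CD, §7, Theorem 7.6], which builds on Davis and Januszkiewicz [DJ]. There is a summary in [Be, §2].

The construction replaces each simplex $s$ of a finite complex $K$ by a hyperbolized simplex. It produces a compact polyhedron $X$ and a map $h\colon X\to K$, where the hyperbolized simplex is $h^{-1}(s)$.

**(H1) Curvature.** $X$ is locally CAT($-1$). If $K$ is a closed orientable PL manifold, then so is $X$.

**(H2) Functoriality.** Simplicial automorphisms of $K$ act on $X$ by isometries, and $h$ is equivariant. An automorphism that fixes $s$ pointwise fixes $h^{-1}(s)$ pointwise.

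**(H3) Cells.** The preimage of a vertex is a single point, which we denote by the same letter. The preimage of an oriented $j$-simplex is a compact oriented $j$-manifold. Its oriented boundary consists of the preimages of the faces, with the usual signs.

We use a standard consequence, going back to Williams [W]:

> $(*)$ For every subcomplex $L\subset K$, the map $h^*\colon H^*(L;R)\to H^*(h^{-1}(L);R)$ is injective.

Indeed, by (H3), sending $s$ to the fundamental chain of $h^{-1}(s)$ defines a chain map $\varphi$ from the chains of $L$ to those of $h^{-1}(L)$. The composite $h_\#\varphi$ fixes each vertex and sends each simplex $s$ to a chain in $s$. By acyclic carriers it induces the identity, so $\varphi^*h^*=\mathrm{id}$.

## 3. The proofs

**Lemma 3.** *Let $Y$ be a connected polyhedron, $v\in Y$ and $\Lambda=\pi_1(Y,v)$. The natural map $H^k(Y,Y-v;R)\to H^k(Y;R)$ factors through the cohomology with local coefficients $H^k(Y;R\Lambda)$.*

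*Proof.* The augmentation $\varepsilon\colon R\Lambda\to R$ gives a commutative square
$$
\begin{array}{ccc}
H^k(Y,Y-v;R\Lambda)&\longrightarrow&H^k(Y;R\Lambda)\\
\downarrow&&\downarrow\\
H^k(Y,Y-v;R)&\longrightarrow&H^k(Y;R).
\end{array}
$$
By excision, the left column can be computed in a contractible neighbourhood of $v$, where the coefficient system $R\Lambda$ is constant. Since $\varepsilon$ has a section as a map of $R$-modules, the left arrow has a section. This gives the factorization. ∎

### Proof of Theorem 2

Put $\Gamma=\pi_1(X,v)$ and $Y=X^G$. By (H2), $Y=h^{-1}(\Sigma N)$. Let $Y_0$ be the component of $Y$ containing $v$.

*Step 1: $Y_0$ is a $K(\Lambda,1)$.* This step is standard and also occurs in [FL].

Short geodesics in $X$ are determined by their endpoints, so $Y$ is locally convex. Hence $Y_0$ is aspherical and $\pi_1(Y_0,v)$ injects into $\Gamma$ [BH, II.4.1 and II.4.14]. Its image clearly lies in $\Lambda$.

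Conversely, the universal cover of $X$ is CAT($-1$), so each $\gamma\in\Gamma$ is represented by a unique constant-speed local geodesic from $v$ to $v$. If $G$ fixes $\gamma$, then by uniqueness $G$ fixes this loop pointwise. The loop therefore lies in $Y_0$.

*Step 2: the injection.* Let $k=i+1\ge1$. The space $\Sigma N-v$ is contractible, and $h^{-1}(v)=\{v\}$. So $h^*$ is the composite
$$
H^k(\Sigma N;R)\;\cong\;H^k(\Sigma N,\Sigma N-v;R)\longrightarrow H^k(Y,Y-v;R)\longrightarrow H^k(Y;R).
$$
This composite is injective by $(*)$. Its last arrow involves only the component $Y_0$, so by Lemma 3 and Step 1 it factors through
$$H^k(Y_0;R\Lambda)=H^k(\Lambda;R\Lambda).$$
Thus $\widetilde H^i(N;R)\cong H^k(\Sigma N;R)$ injects into $H^k(\Lambda;R\Lambda)$. ∎

### Proof of Theorem 1

As in [FL], the sphere is triangulated so that $\tau$ is simplicial and $N$ is a subcomplex. By (H1), $X$ is a closed orientable locally CAT($-1$) manifold, and in particular it is aspherical. So $\Gamma$ is hyperbolic and is an orientable Poincaré duality group over $\mathbb Z$.

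Suppose that $\Lambda=\Gamma^{\bar\sigma}$ is a duality group of dimension $d$ over $\mathbb Z$, with dualizing module $C$. Let $R$ be $\mathbb Z$ or $\mathbb Z/2$. The diagonal module $C\otimes R\Lambda=(C\otimes R)\otimes\mathbb Z\Lambda$ is induced from the trivial subgroup, so it has homology only in degree $0$ [Br, III.5–6]. By duality, $H^k(\Lambda;R\Lambda)=0$ for $k\ne d$. Theorem 2 now gives
$$\widetilde H^i(N;\mathbb Z)=0\quad\text{and}\quad\widetilde H^i(N;\mathbb Z/2)=0\qquad\text{for all } i\neq d-1.$$

Since $N$ is a closed $m$-manifold, $H^m(N;\mathbb Z/2)\ne0$, so $d-1=m$. As $m\ge2$, it follows that $N$ is connected and $H^1(N;\mathbb Z/2)=0$. In particular $N$ is orientable. Thus $N$ has the integral cohomology of $S^m$, and hence its integral homology, contrary to hypothesis.

Finally, $\bar\sigma^2=\mathrm{id}$ by functoriality. We have $\bar\sigma\ne\mathrm{id}$ because $\Gamma$ is a duality group and $\Lambda$ is not. ∎

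## 4. Remarks

**Remark 4 (base points).** In [FL] the fixed set $Y$ is treated as connected and the base point is any point of it. Moving the base point along a path in $Y$ changes $(\Gamma,\bar\sigma)$ only by an isomorphism, so one may use $v$.

We have allowed $Y$ to be disconnected because the faces of the Charney–Davis building block can be disconnected [Be, §3]. Our proof covers every component that contains a suspension point. In the setting of Theorem 1, any other component would be a closed aspherical manifold, so the statement must exclude base points there.

**Remark 5 (other groups and rings).** In the setting of Theorem 2, suppose $\widetilde H^*(N;R)$ is nonzero in two degrees. Then so is $H^*(\Lambda;R\Lambda)$, and $\Lambda$ is not a duality group over $R$.

For example, the remark after Theorem 2.2 of [FL] describes an action of $\mathbb Z/6$ on a sphere whose fixed set has the homology of $S^{2q-1}\times S^{2q-2}$, with $q\ge2$. Theorem 2 shows at once that the resulting fixed subgroup is not a duality group over any nonzero commutative ring. In [FL] this is obtained for principal ideal domains by a second pass through the spectral sequence.

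## Appendix. The positive result

**Theorem 6** ([FL, Corollary 2.1]). *Let $\Gamma$ be a torsion-free hyperbolic Poincaré duality group of dimension $n$ over $\mathbb F_p$. Let a finite $p$-group $G$ act on $\Gamma$ by automorphisms. Then $\Lambda=\Gamma^G$ is a Poincaré duality group over $\mathbb F_p$ of some dimension $k$ with $0\le k\le n$.*

The proof in [FL] combines Neumann's work on fixed subgroups, the Bestvina–Mess theorem and Smith theory on the boundary of $\Gamma$. That paper also points to a theorem of Chang and Skjelbred as an alternative. Martínez-Pérez [MP, Theorem C] later removed the hypothesis of hyperbolicity. For the original statement, simplicial Smith theory on the Rips complex is enough.

Coefficients are now $\mathbb F_p$, and we use two textbook facts.

- If a group $\Lambda$ acts freely and cocompactly on an acyclic simplicial complex $F$, then $\Lambda$ is of type FP over $\mathbb F_p$ and $H^*(\Lambda;\mathbb F_p\Lambda)=H^*_c(F)$ [Br, VIII.7].
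- A group $\Lambda$ is a Poincaré duality group of dimension $k$ over $\mathbb F_p$ if and only if it is of type FP over $\mathbb F_p$ and $H^*(\Lambda;\mathbb F_p\Lambda)$ is one-dimensional and concentrated in degree $k$ [Bi, §9].

We also use the classical Smith–Floyd inequality. We repeat the usual proof (compare [Bd, Chapter III]) to show that it applies to compact supports.

**Lemma 7.** *Let a finite $p$-group $G$ act on a finite-dimensional, locally finite simplicial complex $E$, so that the stabilizer of each simplex fixes it pointwise. Let $\mathsf H^*$ be either $H^*$ or $H^*_c$. Then for every $r$,*
$$\sum_{i\ge r}\dim \mathsf H^i(E^G)\le\sum_{i\ge r}\dim \mathsf H^i(E).$$

*Proof.* By induction, using a normal subgroup of order $p$, we may assume that $G=\langle g\rangle$ has order $p$. Let $D(\cdot)$ denote the relevant cochain complex. Let $\alpha,\beta$ be $1-g$ and $(1-g)^{p-1}$, in either order. The sequence
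$$0\to\alpha D(E)\to D(E)\xrightarrow{\ (\beta,\ \mathrm{restriction})\ }\beta D(E)\oplus D(E^G)\to0$$
is exact, as one checks on each orbit of simplices. On a fixed simplex $\alpha=\beta=0$. On a free orbit $\ker\beta=\operatorname{im}\alpha$, because $\mathbb F_pG=\mathbb F_p[t]/(t^p)$ with $t=1-g$. The long exact sequence gives
$$\dim H^i(\beta D(E))+\dim\mathsf H^i(E^G)\le\dim\mathsf H^i(E)+\dim H^{i+1}(\alpha D(E)).$$
Chain these inequalities for $i=r,\dots,\dim E$, interchanging $\alpha$ and $\beta$ at each step. ∎

*Proof of Theorem 6.* Choose a finite $G$-invariant generating set of $\Gamma$. Let $E$ be the barycentric subdivision of the Rips complex, with parameter large enough that $E$ is contractible [BH, III.Γ.3.23]. The group $\Gamma\rtimes G$ acts on $E$, and $\Gamma$ acts freely and cocompactly.

The subcomplex $F=E^G$ is $\Lambda$-invariant and contains the vertex $1$. By Lemma 7 for ordinary cohomology, $F$ is acyclic.

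Suppose that $x$ and $\gamma x$ both lie in $F$, where $\gamma\in\Gamma$. For all $g\in G$ we have $g(\gamma)x=g(\gamma x)=\gamma x$, so $\gamma\in\Lambda$ by freeness. Hence $F/\Lambda$ embeds as a subcomplex of the finite complex $E/\Gamma$. Thus $\Lambda$ is of type FP and $H^*(\Lambda;\mathbb F_p\Lambda)=H_c^*(F)$.

By hypothesis, $H^*_c(E)=H^*(\Gamma;\mathbb F_p\Gamma)$ is one-dimensional and lies in degree $n$. By Lemma 7, $H^*_c(F)$ has total dimension at most one and vanishes above degree $n$.

It remains to see that $H^*_c(F)\neq0$. Otherwise the $\mathbb F_p\Lambda$-dual of the finite free complex $C_*(F)$ would be exact, hence contractible. Dualizing again would make $C_*(F)$ contractible, contradicting $H_0(F)\ne0$. ∎
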